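# Lie superalgebras generated by reflections in arbitrary Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grade the group algebra $kW$ of a Coxeter group by the sign character. Drupieski and Kujawa proved, for classical Weyl groups over $\mathbb C$, that the Lie superalgebra generated by the reflections contains $[kW,kW]$. They asked about exceptional and affine Weyl groups and about Hecke algebras. We determine exactly which Coxeter groups have this property, over any commutative ring containing $\frac12$. They include all irreducible finite Coxeter groups, and all irreducible affine Weyl groups except $\tilde A_2$ and $\tilde C_2$. We compute these two exceptions over $\mathbb C$, prove an analogue for Iwahori–Hecke algebras, and give a general structure theorem for Lie superalgebras generated by odd involutions. The proofs use no branching rules and no computer calculation.

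## 1. Introduction

Throughout, $k$ is a nonzero commutative ring in which $2$ is invertible. Superalgebras are associative and unital, ideals are two-sided and graded, and
$$[x,y]=xy-(-1)^{|x||y|}yx .$$
We write $kX$ for the span of a set $X$, and $[X,Y]$ for the span of the brackets $[x,y]$. The words "commute" and "commutative" have their ordinary meaning.

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty, and let $T$ be its set of reflections. Make $A=kW$ a superalgebra by declaring reflections odd. Let $\mathfrak g\subseteq A$ be the Lie superalgebra generated by $T$. Clearly $\mathfrak g\subseteq kT+[A,A]$. The problem is to decide when
$$\mathfrak g=kT+[A,A].\tag{$*$}$$

### Previous results

Marin [Ma] determined the ordinary Lie algebra generated by the transpositions in $\mathbb CS_n$. The super version was asked by the MathOverflow user WunderNatur in 2022. Drupieski and Kujawa proved $(*)$ over $\mathbb C$ for symmetric groups [DK1], and then for types $B_n$ and $D_n$ and for finite dihedral groups [DK2]. They write class sums in place of $kT$, which is equivalent. Their proof for classical types is an induction on the rank, using branching rules and computer verification of the base cases.

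To our knowledge these are the best previous results. In [DK2, §1.4] the authors describe $E_6,E_7,E_8$ as out of reach by direct calculation. They propose the exceptional groups, the affine Weyl groups and Iwahori–Hecke algebras as further problems.

### The classification

Let $m_{st}$ be the order of $st$, with the convention that **$m_{st}=0$ if this order is infinite**.

* Let $c$ be the number of conjugacy classes of reflections, so that $W^{\rm ab}\cong(\mathbb Z/2)^c$.
* Call a partition $S=S_1\sqcup\dots\sqcup S_r$ into nonempty blocks *large* if $\gcd\{m_{st}:s\in S_i,\ t\in S_j\}\notin\{1,2\}$ for all $i\ne j$. Let $d\ge1$ be the greatest number of blocks in a large partition.
* Call $S$ *4-split* if $S=S_1\sqcup S_2$ with both parts nonempty and $4\mid m_{st}$ for all $s\in S_1$, $t\in S_2$. This implies $d\geq2$.

**Theorem A.** *The equality $(*)$ holds if and only if all of the following hold:*

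1. *$d\le2$;*
2. *$c+d\le4$;*
3. *either $|S|\le2$, or $S$ is not 4-split.*

*Moreover, if $d=1$ and $c$ is arbitrary, then $\mathfrak g=kT+[T,T]+[A,K]$, where $K=\ker(kW\to kW^{\rm ab})$.*

**Corollary.** *The equality $(*)$ holds for every irreducible finite Coxeter group. It holds for an irreducible affine Weyl group if and only if the type is not $\tilde A_2$ or $\tilde C_2$.*

Reducible Coxeter systems have $d=1$. So Theorem A determines $\mathfrak g$ for every finite Coxeter group, in every characteristic other than $2$.

The equality $(*)$ is an explicit description. The module $[A,A]$ is spanned by the elements $w-hwh^{-1}$ with $w$ odd and $w-(-1)^{|h|}hwh^{-1}$ with $w$ even. For finite $W$ and a field $k$, it follows that $(*)$ gives $\dim\mathfrak g=|W|-\nu+c$, where $\nu$ counts the odd conjugacy classes and the even classes that split in the even subgroup. For $E_6,E_7,E_8$, one has $\nu=15,30,65$, and the dimensions are $51\,826$, $2\,903\,011$ and $696\,729\,536$.

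### Odd involutions in general

A *pair* $(A,T)$ consists of a superalgebra $A$ and a nonempty generating set $T$ of odd elements, with $s^2=1$ and $sTs=T$ for all $s\in T$. Let $G\subseteq A^\times$ be the group generated by $T$, and let $\mathfrak g$ be the Lie superalgebra generated by $T$. Call the pair *full* if $(*)$ holds.

*Linkage* is the equivalence relation on $T$ generated by the relations "$s$ and $t$ are $G$-conjugate" and "$s$ and $t$ commute". The pair is *linked* if there is only one linkage class. This holds, for example, if $T$ is a single conjugacy class.

**Theorem B.** *Let $(A,T)$ be a linked pair over $\mathbb C$, and let $I$ be the ideal generated by $[T,[T,T]]$. Suppose that either*

(a) *$A$ is finite-dimensional and semisimple, or*

(b) *$A=\mathbb CW$ and $T$ is the set of reflections of a Coxeter system with all $m_{st}\neq0$.*

*Then*
$$\mathfrak g=\mathbb CT+[T,T]+[A,I].$$
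*In particular, suppose $A$ is a finite-dimensional simple superalgebra. Then either $\mathfrak g\supseteq[A,A]$, or $A$ is the Clifford algebra of $V=\mathbb CT$ and $\mathfrak g=\mathbb C\oplus V$.*

Case (a) determines $\mathfrak g$ for every finite group generated by a conjugacy class of odd involutions. It also determines the image of $\mathfrak g$ in every finite-dimensional simple supermodule of a Coxeter group that is not 4-split (see §4).

In §7 we show that, over $\mathbb C$, the codimension of $\mathfrak g$ in $\mathbb CT+[A,A]$ is exactly $2$ for $\tilde A_2$ and exactly $1$ for $\tilde C_2$.

### Hecke algebras

Let $\mathcal H$ be the Iwahori–Hecke algebra of $(W,S)$ over $k$. Its generators $H_s$ satisfy the braid relations and $(H_s-q_s)(H_s+1)=0$, where $q_s=q_t$ if $s$ and $t$ are conjugate. Assume that every $q_s(q_s+1)$ is invertible.

The Goldman involution $H_s\mapsto q_s-1-H_s$ defines a $\mathbb Z/2$-grading of $\mathcal H$ [Mi, OP]. In this grading the generators
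$$\tau_s=\frac{2H_s+1-q_s}{q_s+1}$$
are odd, and $\tau_s^2=1$.

**Theorem C.** *Suppose that the graph on $S$ whose edges are the pairs with $m_{st}=2$ is connected. Let $K$ be the ideal generated by all $\tau_s\tau_t-\tau_t\tau_s$. Then the Lie superalgebra generated by $\{\tau_s:s\in S\}$ is*
$$\sum_s k\tau_s+\sum_{s,t}k[\tau_s,\tau_t]+[\mathcal H,K].$$
*If $c\le3$, it equals $\sum_s k\tau_s+[\mathcal H,\mathcal H]$.*

The last assertion covers every irreducible finite or affine type with $|S|\ge4$ other than $D_4,\tilde A_3,\tilde B_3,\tilde D_4$. Unequal parameters are allowed, and so are roots of unity other than $-1$. At $q_s=1$ it shows that the simple reflections alone generate $\mathfrak g$.

### Method

The sufficiency results all rest on Proposition 3. It shows that an idempotent and an odd involution commuting with it force $\mathfrak g$ to contain $[A,C]$ for an associative ideal $C$.

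Peirce decompositions are a standard tool for Lie generation, and the last step of that proof follows [AAJZ, Lemma 1]. The phenomenon that a small Lie subalgebra forces associativity is familiar from root-graded Lie superalgebras [MZ]. Products of commuting reflections were already used in [DK2]. The counterexamples use the classical construction of Pin representations.

## 2. Two elementary lemmas

We use the identities
$$[x,yz]=[x,y]z+(-1)^{|x||y|}y[x,z],\tag{1}$$
$$[xy,z]=[x,yz]+(-1)^{|x|(|y|+|z|)}[y,zx].\tag{2}$$
If $s$ is odd and $s^2=1$, then
$$2x=[s,sx]+s[s,x],\qquad [s,[s,x]]=0.\tag{3}$$

Let $(A,T)$ be a pair. For $n\geq1$, let $\mathfrak g^n$ be the span of the iterated brackets of at least $n$ elements of $T$. Then $\mathfrak g^1=\mathfrak g$ and $[\mathfrak g,\mathfrak g^n]\subseteq\mathfrak g^{n+1}$. Each $\mathfrak g^n$ is stable under conjugation by $G$.

A quotient of a pair is a pair, and $\mathfrak g^n$ maps onto its counterpart in the quotient. Being linked and being full both pass to quotients. We often use the same letter for an object and its image.

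**Lemma 1.** *Let $J$ be an ideal of $A$.*

(a) *If a subalgebra $C$, unital or not, is generated by a set $U$ of homogeneous elements, then $[C,J]=[U,J]$. In particular, $[A,J]=[T,J]$.*

(b) *Let $X$ be a graded submodule stable under conjugation by $G$. If $s\in T$, $x\in A$ and $[s,x]\in X+J$, then $[s,x]\in X+[s,J]$.*

(c) *If $J\supseteq[T,[T,T]]$, then $\mathfrak g^3\subseteq[A,J]$.*

(d) *If $[A,J]\subseteq\mathfrak g$ and $A/J$ is full, then $A$ is full.*

*Proof.* Part (a) follows from (2) by induction on word length.

For (b), define
$$\pi(y)=\tfrac12[s,sy]=\tfrac12\bigl(y+(-1)^{|y|}sys\bigr).$$
Then $\pi(X)\subseteq X$ and $\pi(J)\subseteq[s,J]$. By (3), $\pi$ fixes $[s,x]$. This proves (b).

For (c), part (b) with $X=0$ gives $[T,[T,T]]\subseteq[A,J]$. Longer brackets lie in $[T,J]$.

For (d), part (b) with $X=\mathfrak g$ gives $[T,A]\subseteq\mathfrak g$, and (a) finishes the proof. ∎

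**Lemma 2.**

(a) *Let $D$ be the subalgebra generated by $s,t\in T$. Then $[s,t]$ is central in $D$, the odd part of $D$ lies in $kT$, and $[D,D]\subseteq\mathfrak g$.*

(b) *If $A$ is commutative and $|T|\le3$, then the pair is full.*

*Proof.* (a) We have $s(st+ts)=t+sts=(st+ts)s$, and likewise for $t$. Every word of odd length in $s,t$ is conjugate to $s$ or $t$ in $\langle s,t\rangle$. Hence
$$[D,D]=[s,D]+[t,D]\subseteq kT+[T,T].$$

(b) Here $[A,A]$ is purely even. The even part of $A$ is spanned by the elements $st=\frac12[s,t]$ with $s,t\in T$. ∎

## 3. From idempotents to ideals

**Proposition 3.** *Let $(A,T)$ be a pair and let $e\in A$ be an even idempotent. Suppose that each linkage class contains an element $s$ with $es=se\in\mathfrak g$. Then the ideal $C_e$ generated by $[e,A]$ satisfies*
$$[A,C_e]\subseteq\mathfrak g^n\qquad\text{for every }n\geq1.$$

*Proof.* Put $f=1-e$, and let $s\in T$ be any element with $es=se\in\mathfrak g$. The four elements
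$$es,\qquad fs=s-es,\qquad e=\tfrac12[es,es],\qquad f=\tfrac12[fs,fs]$$
lie in $\mathfrak g$. Since $[e,x]=exf-fxe$ and $[e,[e,x]]=exf+fxe$, we have
$$\mathfrak g=P\oplus\mathfrak d\oplus Q,\qquad P=e\mathfrak gf,\quad Q=f\mathfrak ge,\quad \mathfrak d=\mathfrak g\cap(eAe+fAf).$$

Bracketing with $\mathfrak d$ preserves $P$ and $Q$. In particular,
$$aP=[a,P]\subseteq P\qquad\text{for }a\in\mathfrak g\cap eAe.\tag{4}$$
Bracketing with $es$ and $fs$ shows that $P$ and $Q$ are stable under left and right multiplication by $s$. The whole situation is symmetric under exchanging $(e,P)$ with $(f,Q)$.

Set
$$C=P+Q+PQ+QP,$$
where products of submodules denote spans of products.

**Step 1: $C$ is closed under multiplication.** For homogeneous $p\in P$ and $q\in Q$, identity (2) gives
$$[s,pq]=[sp,q]\pm[p,qs]\in\mathfrak g .$$
Thus $[s,PQ]\subseteq\mathfrak g\cap eAe$. Let $x\in PQ$, so that also $sx\in PQ$. By (4), left multiplication by $[s,sx]$ and by $[s,x]$ preserves $P$. By (3), so does left multiplication by $x$.

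Hence $PQP\subseteq P$, and by symmetry $QPQ\subseteq Q$. Since $PP=QQ=0$, this proves Step 1.

**Step 2: $C$ is stable under conjugation by $G$.** Let $r\in T$, and put
$$a=ere,\qquad b=frf,\qquad q=fre.$$
Then $a+b\in\mathfrak d$ and $q\in Q$. Since $rer$ and $rfr$ lie in $\mathfrak g$, we also have
$$qa=f(rer)e\in Q,\qquad bq=f(rfr)e\in Q .$$

Let $x\in P$ be homogeneous, and put $p=[a+b,x]=ax\pm xb\in P$. As $rxr\in\mathfrak g$, its components $e(rxr)f$ and $f(rxr)e$ lie in $P$ and $Q$. Its other two components are
$$e(rxr)e=axq=pq\pm x(bq)\in PQ,$$
$$f(rxr)f=qxb=\pm\bigl(qp-(qa)x\bigr)\in QP .$$
So $rPr\subseteq C$, and by symmetry $rQr\subseteq C$. Step 1 now gives $rCr\subseteq C$.

**Step 3: $C$ is an ideal.** Let
$$M=\{m\in A: mC+Cm\subseteq C\}.$$
This is a graded unital subalgebra, and by Step 2 it is stable under conjugation by $G$.

We have $[\mathfrak g,C]\subseteq C$, because $P+Q\subseteq C$ and $\mathfrak d$ acts by derivations preserving $P$ and $Q$. By (1), it follows that $[\mathfrak g,M]\subseteq M$.

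Suppose $r\in T$ commutes with some $t\in T\cap M$. Then $r=\frac12[r,t]\,t\in M$. Therefore $T\cap M$ is a union of linkage classes. It contains every $s\in T$ with $es=se\in\mathfrak g$, so it is all of $T$. Hence $M=A$.

**Step 4: conclusion.** The ideal $C$ contains $[e,T]$. By (1) it therefore contains $[e,A]=eAf+fAe$. It is generated by $P+Q\subseteq[e,A]$, so $C=C_e$. Taking components gives
$$P=eCf=eAf,\qquad Q=fCe=fAe.$$
By Lemma 1(a) and the decomposition $A=eAe+P+Q+fAf$,
$$[C,A]=[P+Q,A]\subseteq P+Q+[P,Q].$$
Finally, $\operatorname{ad}e$ acts as $1$ on $P$ and as $-1$ on $Q$. So $P+Q\subseteq\mathfrak g^n$ for all $n$. ∎

**Corollary 4.** *Let $(A,T)$ be linked, and let $s,t\in T$ commute. Then the ideal $C$ generated by $[st,A]$ satisfies $[A,C]\subseteq\mathfrak g^n$ for all $n$.*

*Proof.* Take $e=\frac12(1+st)$. Then $es=se=\frac12(s+t)\in\mathfrak g$. ∎

## 4. Theorem A: sufficiency

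Let $A=kW$, and let $T$ be the set of reflections.

If $S$ is not 4-split, then $(A,T)$ is linked. To see this, it suffices to link $s,t\in S$ whenever $4\nmid m_{st}$. If $m_{st}$ is odd, they are conjugate. If $m_{st}=4i+2$, then $s$ commutes with $t(st)^{2i}$, which is a conjugate of $t$.

**Proposition 5.** *Suppose $S$ is not 4-split. Put $n=\max(1,c-1)$ and $X=\mathfrak g^n$. Let $y=[r,x]$ with $r\in T$ and $x\in A$, and suppose $y\notin X$. Then there is an ideal $J$ such that $y\notin X+J$ and $A/J$ is generated by the images of at most $d$ simple reflections.*

*Proof.* By Zorn's lemma, choose an ideal $J$ maximal subject to $y\notin X+J$. We work in $B=A/J$. There,
$$y\notin X,\qquad\text{but}\qquad y\in X+N\ \text{ for every nonzero ideal }N\text{ of }B.\tag{5}$$

**Step 1: if $s,t\in T$ commute in $B$, then $st$ is central in $B$.** Let $N$ be the ideal generated by $[st,B]$. Corollary 4, applied to $B$, gives $[B,N]\subseteq X$. If $N\ne0$, then (5) and Lemma 1(b) give $y\in X+[r,N]=X$, a contradiction.

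**Step 2: in fact $st=\pm1$.** Let $T_1,\dots,T_c$ be the images of the conjugacy classes of reflections. If $s\in T_i$ and $t\in T_j$ commute, then $u=st$ is central and $t=us$. Conjugating gives $T_j=uT_i$.

Since the original pair is linked, there are therefore even central elements $z_1=1,z_2,\dots,z_c$ with $z_j^2=1$ and $T_j=z_jT_1$. Let $Z$ be the group they generate. For $\ell\ge n$, every element of $Z$ is a product of exactly $\ell$ of the $z_j$. Hence
$$X=\sum_{\ell\ge n}\ \sum_{z\in Z}z\,\mathfrak h_\ell ,$$
where $\mathfrak h_\ell$ is the span of the brackets of exactly $\ell$ elements of $T_1$.

For any $u=st$ as above, we have $uT_1=z_iz_jT_1$. Thus $u\mathfrak h_\ell=z_iz_j\mathfrak h_\ell$, and so $uX\subseteq X$. The central idempotents $e=\frac12(1+u)$ and $f=1-e$ therefore preserve $X$.

If both are nonzero, (5) gives $y\in X+eB$ and $y\in X+fB$. Then $fy\in X$ and $ey\in X$, so $y\in X$, a contradiction. Hence $u=\pm1$.

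**Step 3: counting generators.** Partition $S$ by the relation "$s=\pm t$ in $B$". It suffices to show that this partition is large.

Take $s,t$ in different blocks and put $g=st\ne\pm1$. For all $s',t'$ in these two blocks, respectively, we have $s't'=\pm g$. Hence $(\pm g)^{m_{s't'}}=1$.

* If the gcd of these $m_{s't'}$ is $1$, Bézout's identity gives $g=\pm1$.
* If the gcd is $2$, all of them are even, so $g^2=1$. Then $s$ and $t$ commute, and Step 2 gives $g=\pm1$.

Both cases are impossible, so the partition is large. ∎

We now prove sufficiency, together with the last assertion of Theorem A. If $|S|\le2$, then $(*)$ holds by Lemma 2(a).

Suppose $d=1$, so that $S$ is not 4-split. The quotient in Proposition 5 is then commutative, so $J\supseteq K$. It follows that no $y\in[r,K]$ can satisfy the hypothesis $y\notin X$. Hence
$$[A,K]=[T,K]\subseteq\mathfrak g.$$
Since $K\supseteq[T,[T,T]]$, Lemma 1(c) gives $\mathfrak g=kT+[T,T]+[A,K]$. If also $c\le3$, then Lemmas 2(b) and 1(d) give $(*)$.

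The remaining case allowed by conditions 1–3 has $d=2$, $c\le2$ and $S$ not 4-split. Here $X=\mathfrak g$. If some $[r,x]$ were outside $\mathfrak g$, Proposition 5 would give a quotient that is not full and is generated by at most two reflections. This contradicts Lemma 2(a). So $[A,A]=[T,A]\subseteq\mathfrak g$. ∎

## 5. Theorem A: necessity

The equality $(*)$ is preserved by extension of scalars, so we may assume that $k$ is an algebraically closed field. If one of conditions 1–3 fails, then one of the four cases below occurs. In each case we construct a superalgebra homomorphism under which the image of $[A,A]$ is not contained in the image of $\mathfrak g$.

**Case 1: $S$ is 4-split and $|S|\ge3$.** Let $W_i=\langle S_i\rangle$, numbered so that $S_1$ contains distinct elements $s,s'$. Form the graded tensor product $kW_1\otimes kW_2$, in which odd elements of different factors anticommute.

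Anticommuting involutions have a product whose fourth power is $1$. So the evident assignment on $S$ defines a surjection $A\to kW_1\otimes kW_2$. Each reflection maps to $\pm r\otimes1$ or $\pm1\otimes r$, for a reflection $r$. Hence $\mathfrak g$ maps into the Lie subsuperalgebra $kW_1\otimes1+1\otimes kW_2$. For $t\in S_2$, the element
$$[s\otimes1,\ s'\otimes t]=(ss'+s's)\otimes t$$
lies outside it.

**Case 2: $c\ge4$.** Write $\bar w$ for the image of $w$ in $W^{\rm ab}$. The image of $\mathfrak g$ in $kW^{\rm ab}$ is spanned by products of at most two generators. If $s_1,\dots,s_4$ are pairwise nonconjugate reflections, then
$$[\bar s_1,\bar s_2\bar s_3\bar s_4]=2\bar s_1\bar s_2\bar s_3\bar s_4$$
lies outside this span.

**A Clifford quotient.** For the last two cases, fix a large partition $S_1,\dots,S_d$, with gcds $n_{ij}$. Choose $\beta_{ij}=\beta_{ji}\in k$ such that $\lambda^2-\beta_{ij}\lambda+1$ divides $\lambda^{n_{ij}}-1$ in $k[\lambda]$. For $n_{ij}\geq3$, an image in $k$ of the algebraic integer $2\cos(2\pi/n_{ij})$ works. For $n_{ij}=0$, any value works.

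Let $V$ have basis $v_1,\dots,v_d$. Let $\operatorname{Cl}(V)$ be the Clifford superalgebra with relations $v_i^2=1$ and $[v_i,v_j]=\beta_{ij}$ for $i\neq j$. The increasing products of the $v_i$ form a basis of it.

The element $g=v_iv_j$ satisfies $g+g^{-1}=\beta_{ij}$, so $g^{n_{ij}}=1$. Sending every $s\in S_i$ to $v_i$ therefore defines a surjection
$$\rho:A\to\operatorname{Cl}(V).$$
Since $v_ivv_i=[v_i,v]v_i-v$ for $v\in V$, we have $\rho(T)\subseteq V$. Hence $\rho(\mathfrak g)=k\oplus V$.

**Case 3: $d\ge3$.** We have
$$[v_1,v_1v_2v_3]=2v_2v_3-\beta_{12}v_1v_3+\beta_{13}v_1v_2\notin k\oplus V.$$

**Case 4: $d=2$ and $c\ge3$.** Regard $R=kW^{\rm ab}$ as purely even, and map $A$ to $\operatorname{Cl}(V)\otimes R$ by $w\mapsto\rho(w)\otimes\bar w$. Then $\mathfrak g$ maps into
$$1\otimes R+\sum_{s\in S}V\otimes\bar s .$$
Since $c>1$, there are nonconjugate $s\in S_1$ and $t\in S_2$. Choose $r\in S$ conjugate to neither; by symmetry, assume $r\in S_1$. Then $[r,st]$ maps to
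$$(2v_2-\beta_{12}v_1)\otimes\bar r\bar s\bar t,$$
which lies outside the displayed subspace. This completes the proof of Theorem A. ∎

*Proof of the Corollary.* In a large partition, any two vertices in different blocks are joined in the Coxeter diagram. Consider the irreducible finite and affine diagrams.

Only $\tilde A_2$ contains a triangle. It has $d=3$, and all the others have $d\le2$. Apart from $\tilde C_n$ with $n\geq2$, every diagram has $c\le2$ and at most one label divisible by $4$. So conditions 1–3 hold outside the types $\tilde A_2$ and $\tilde C_n$.

The diagram $\tilde C_2$ is 4-split. For $n\ge3$, the diagram $\tilde C_n$ has $c=3$ and connected complement, so $d=1$. ∎

## 6. Proof of Theorem B

We first choose a set $S$ of odd involutions such that, for all $s,t\in S$, the minimal polynomial of $st$ has simple roots. In case (b), take the simple reflections and put $\Gamma=G$.

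In case (a), let $\Gamma$ be the Zariski closure of $G$ in $A^\times$. Its elements are homogeneous, and conjugation by them preserves $\mathbb CT$ and $\mathfrak g$. It acts faithfully and completely reducibly on $A$ by left multiplication, so it is reductive.

We use the following standard fact [OV, Ch. 5; Ho, Ch. XV]. A complex reductive group, connected or not, has a Zariski dense maximal compact subgroup $U$, and every compact subgroup is conjugate into $U$.

Let $S$ be the set of elements of $U$ that are $\Gamma$-conjugate to elements of $T$. Then $\mathbb CS$ is stable under conjugation by $U$, hence by $\Gamma$. Every element of $T$ is conjugate into $S$, so $\mathbb CS=\mathbb CT$. Products of elements of $S$ lie in the compact group $U$, so their minimal polynomials have simple roots.

Now, in either case, take $s,t\in S$ and put $z=[s,t]=st+(st)^{-1}$. The algebra $\mathbb C[z]$ is a subalgebra of $\mathbb C[st]\cong\mathbb C\times\dots\times\mathbb C$, so it is spanned by idempotents $e$. As in Lemma 2(a), each such $e$ commutes with $s$, and $es\in\mathbb CT$.

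Choose $h\in\Gamma$ with $hsh^{-1}\in T$, and apply Proposition 3 to $heh^{-1}$. Since $C_{heh^{-1}}=C_e$, we obtain $[A,C_e]\subseteq\mathfrak g$. Summing over $s,t,e$ gives
$$[A,J]\subseteq\mathfrak g,\qquad\text{where $J$ is the ideal generated by }[[S,S],A].$$

We claim that $J=I$. The ideals $J$ and $I$ are the smallest ones modulo which $[S,S]$ and $[T,T]$, respectively, are central. So $J\subseteq I$, and in case (a) equality follows from $\mathbb CS=\mathbb CT$.

In case (b), work modulo $J$, and let $R$ be the central subalgebra generated by $[S,S]$. The identity $sts=[s,t]s-t$ shows that the $R$-span of $S$ is stable under conjugation by $S$. It therefore contains $T$, and so $[T,T]\subseteq R$. This proves the claim.

Thus $[A,I]\subseteq\mathfrak g$, and Lemma 1(c) gives the formula for $\mathfrak g$.

Finally, let $A$ be finite-dimensional and simple. If $I=A$, then $\mathfrak g\supseteq[A,A]$. If $I=0$, then $[T,T]$ lies in the even part of the centre, which is $\mathbb C$. The bracket is then a symmetric bilinear form on $V=\mathbb CT$, and $\mathfrak g=\mathbb C\oplus V$. A vector in the radical of this form generates an ideal of square zero, so the form is nondegenerate. Hence $\operatorname{Cl}(V)$ is a simple superalgebra, and the surjection $\operatorname{Cl}(V)\to A$ is an isomorphism. ∎

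## 7. The two affine exceptions

Let $A=\mathbb CW$, and put $E=(\mathbb CT+[A,A])/\mathfrak g$.

**Proposition 6.** *One has $\dim E=2$ in type $\tilde A_2$ and $\dim E=1$ in type $\tilde C_2$.*

In each case we find an ideal $J$ of finite codimension with $[A,J]\subseteq\mathfrak g$. Put $B=A/J$, and let $\mathfrak g_B$ be the image of $\mathfrak g$. The bracket of $A$ then induces a bilinear map
$$\langle\ ,\ \rangle:B\times B\to E$$
satisfying identity (2). By Lemma 1(a) and (b),
$$E=\sum_{s\in S}\langle s,B\rangle,\qquad\text{and}\qquad\langle s,x\rangle=0\ \text{ whenever }[s,x]\in\mathfrak g_B.\tag{6}$$
The proofs will also show that $\mathfrak g$ consists exactly of those elements of $\mathbb CT+[A,A]$ whose image lies in $\mathfrak g_B$.

*Proof for $\tilde A_2$.* All reflections are conjugate, so Theorem B gives $[A,I]\subseteq\mathfrak g$.

For distinct $s,t\in S=\{s_0,s_1,s_2\}$, the idempotent $e=\frac13(1+st+ts)$ satisfies $es=et\in\mathbb CT$. In $A'=A/I$ it is central. Conjugating gives $eT\subseteq\mathbb CT$ in $A'$, so multiplication by $e$ preserves the image of $\mathfrak g$.

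Also $eA'=eD$, where $D$ is generated by $s$ and the third simple reflection. By Lemma 2(a), $[A',eA']=e[D,D]$ lies in the image of $\mathfrak g$. By Lemma 1(a) and (b), the ideal $J$ generated by these three idempotents satisfies $[A,J]\subseteq\mathfrak g$.

The quotient $B$ is the Clifford algebra of the space $V$ with basis $v_0,v_1,v_2$, where $v_i^2=1$ and $[v_i,v_j]=-1$ for $i\neq j$. Here $\mathfrak g_B=\mathbb C\oplus V$. The vector $\delta=v_0+v_1+v_2$ anticommutes with $V$, and $\delta^2=0$.

Put $\omega=v_2v_1\delta$. Then $B$ is spanned by $\omega$ and the products of at most two vectors. Bracketing a vector with such a product gives an element of $\mathfrak g_B$. So (6) gives $E=\langle V,\omega\rangle$.

The elements $s_1\cdot s_0s_2s_0$ and $s_2\cdot s_0s_1s_0$ are translations, so they commute in $W$. Their images are $1-v_1\delta$ and $1-v_2\delta$. Hence, by (2),
$$0=\langle v_1\delta,v_2\delta\rangle=\langle v_1,\delta v_2\delta\rangle\pm\langle\delta,v_2\delta v_1\rangle=\pm\langle\delta,\omega\rangle .$$
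Thus $\dim E\le2$. On the other hand,
$$[v_1,\omega]=-v_1\delta-2v_2\delta,\qquad[v_2,\omega]=2v_1\delta+v_2\delta$$
are linearly independent modulo $\mathfrak g_B$. So $\dim E=2$. ∎

*Proof for $\tilde C_2$.* Number $S$ so that $m_{01}=m_{12}=4$ and $m_{02}=2$. Every linkage class contains either $s_1$ or both $s_0$ and $s_2$.

Let $i\in\{0,2\}$. As in §6, the algebra generated by $[s_i,s_1]$ is spanned by idempotents $e$. By Lemma 2(a), each commutes with $s_i$ and $s_1$, and $es_i,es_1\in\mathfrak g$. So Proposition 3 applies to each of them.

Modulo the sum of these ideals $C_e$, both $[s_0,s_1]$ and $[s_2,s_1]$ are central. By the Jacobi identity, so is $u=s_0s_2=\frac12[s_0,s_2]$. Hence the ideal $J$ generated by $[u,A]$ satisfies $[A,J]\subseteq\mathfrak g$.

Now $B=\mathbb C[\Delta\times\langle u\rangle]$, where $\Delta=\langle s_0,s_1\rangle$ is dihedral of order $8$. Put $w=(s_0s_1)^2$ and $z=[s_0,s_1]$. Then $\mathfrak g_B$ is spanned by the images of the reflections,
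$$s_0,\quad s_0w,\quad s_1,\quad s_1w,\quad us_0,\quad us_0w,$$
together with the central elements $1,w,z,u,uw,uz$. For $i=0,1$,
$$[s_i,\mathbb C\Delta]=\operatorname{span}\{1,\ w,\ z,\ s_{1-i}(1-w)\}.$$
So $[s_1,B]\subseteq\mathfrak g_B$. Modulo $\mathfrak g_B$, the space $[s_0,B]$ is spanned by the nonzero class of $us_1(1-w)$. By (6), $\langle s_1,B\rangle=0$ and $\dim\langle s_0,B\rangle=1$.

Finally, (2) gives $0=\langle u^2,x\rangle=2\langle u,ux\rangle$, so $\langle u,B\rangle=0$. Therefore
$$\langle s_2,x\rangle=\langle us_0,x\rangle=\langle s_0,xu\rangle,$$
and $\dim E=1$. ∎

## 8. Proof of Theorem C

Let $\mathfrak l$ be the Lie superalgebra generated by the $\tau_s$. Let $G\subseteq\mathcal H^\times$ be the group they generate, and let $T$ be the set of their $G$-conjugates. The connectedness hypothesis makes $(\mathcal H,T)$ a linked pair. Let $\mathfrak g$ be its Lie superalgebra.

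We first show that $\mathfrak l=\mathfrak g$. If $m_{st}=2$, then $u=\tau_s\tau_t=\frac12[\tau_s,\tau_t]$ is an even element of $\mathfrak l$ with $u^2=1$. The identity
$$uxu=x-\tfrac12[u,[u,x]],$$
also used in [DK2], shows that conjugation by $u$ preserves $\mathfrak l$.

By connectedness, every product $\tau_s\tau_t$ is a product of such elements $u$. So $\mathfrak l$ is stable under conjugation by all words of even length. Conjugating $\tau_s$ by a word $g$ of odd length gives the same result as conjugating it by $g\tau_s$. Hence $T\subseteq\mathfrak l$, and $\mathfrak l=\mathfrak g$.

Let $J$ be the sum of the ideals generated by $[u,\mathcal H]$, for these elements $u$. Corollary 4 gives $[\mathcal H,J]\subseteq\mathfrak l$. Modulo $J$, every $\tau_s\tau_t$ is central. In particular it commutes with $\tau_s$, which forces $\tau_s\tau_t=\tau_t\tau_s$. Thus $K\subseteq J$, and $[\mathcal H,K]\subseteq\mathfrak l$. Lemma 1(c) gives $\mathfrak g^3\subseteq[\mathcal H,K]$, which proves the first formula.

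In the commutative algebra $\mathcal H/K$, the braid relation for odd $m=m_{st}$ reads
$$(H_sH_t)^{(m-1)/2}(H_s-H_t)=0.$$
The $H_s$ are invertible, so $\tau_s=\tau_t$ in this quotient. Hence $T$ has at most $c$ distinct images in $\mathcal H/K$. If $c\le3$, Lemmas 2(b) and 1(d) give $[\mathcal H,\mathcal H]\subseteq\mathfrak l$. ∎

## References

[AAJZ] A. Alahmadi, H. Alsulami, S. K. Jain and E. Zelmanov, *Finite generation of Lie algebras associated to associative algebras*, arXiv:1404.6942.

[DK1] C. M. Drupieski and J. R. Kujawa, *The Lie superalgebra of transpositions*, arXiv:2310.01555.

[DK2] C. M. Drupieski and J. R. Kujawa, *Lie superalgebras generated by reflections in Weyl groups of classical type*, arXiv:2509.00945.

[Ho] G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.

[Ma] I. Marin, *L'algèbre de Lie des transpositions*, J. Algebra 310 (2007), 742–774.

[MZ] C. Martínez and E. Zelmanov, *Lie superalgebras graded by $P(n)$ and $Q(n)$*, Proc. Natl. Acad. Sci. USA 100 (2003), 8130–8137.

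[Mi] H. Mitsuhashi, *The $q$-analogue of the alternating group and its representations*, J. Algebra 240 (2001), 535–558.

[OP] O. V. Ogievetsky and L. Poulain d'Andecy, *Alternating subalgebras of Hecke algebras and alternating subgroups of braid groups*, arXiv:1207.3947.

[OV] A. L. Onishchik and E. B. Vinberg, *Lie Groups and Algebraic Groups*, Springer, 1990.
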